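\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\wmin}{w_{\min}}
\newcommand{\wmax}{w_{\max}}

\title{The Maximum-Density Segment Problem\\ in Linear Time and Small Workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a sequence of $n$ number pairs $(a_i,w_i)$ with $w_i>0$ and two bounds $\wmin$ and $\wmax$, the \emph{maximum-density segment problem} asks for a run of consecutive pairs that maximizes $\sum a_i/\sum w_i$ subject to $\wmin\le\sum w_i\le\wmax$. Chung and Lu solved it in $O(n)$ time. Their algorithm and its successors need linear workspace in the worst case. We give a deterministic $O(n)$-time algorithm that leaves the input untouched and uses $O(\log^2 n)$ words. If the upper bound $\wmax$ is ineffective, then $O(1)$ words suffice. We also give a Las Vegas algorithm that finds the $k$ densest feasible segments in optimal $O(n+k)$ expected time with $O(k)$ words. Its case $k=1$ solves the original problem, for arbitrary width bounds, in linear expected time and constant workspace.
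\end{abstract}

\section{Introduction}

Let $S$ be a sequence of number pairs $(a_1,w_1),\ldots,(a_n,w_n)$ with every $w_i>0$, and let $0<\wmin\le\wmax$. The \emph{segment} $S(i,j)$ consists of the $i$-th through $j$-th pairs. Its \emph{width} is $w_i+\cdots+w_j$, and its \emph{density} is $a_i+\cdots+a_j$ divided by the width. A segment whose width lies between $\wmin$ and $\wmax$ is \emph{feasible}. The \emph{maximum-density segment problem} asks for a densest feasible segment. The case in which all $w_i$ equal $1$ is called \emph{uniform}. Assuming $\wmin>0$ loses nothing, since a nonpositive bound can be replaced by $\min_i w_i$.

The problem comes from the search for GC-rich regions of DNA~\cite{Huang,LJC}. Such sequences are long, so memory matters as well as time. We keep $S$ in a read-only array and count the additional words that an algorithm uses, its \emph{workspace}. A word holds an $O(\log n)$-bit integer or one number, and arithmetic and comparisons take unit time. The only numbers we store are constant-size expressions in input values and prefix sums. No table of prefix sums is supplied. Permission to read the input again is essential for small workspace.\footnote{Take the uniform case with $\wmin=\wmax=m$, and let the first $m$ values be bits. Append $t-1$ zeros followed by $m+1$ and $-(m+1)$, where $1\le t<m$. The maximum density reveals the sum of the last $m-t$ bits. So a deterministic one-pass algorithm that reports this density must remember $m-1$ bits.}

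For the uniform case with no upper bound, Huang~\cite{Huang} obtained $O(n\wmin)$ time, and Lin, Jiang, and Chao~\cite{LJC} obtained $O(n\log\wmin)$ time. Kim~\cite{Kim} treated densities as slopes. Chung and Lu~\cite{CL} solved the general problem online in $O(n)$ time, a bound also reached in the journal paper of Goldwasser, Kao, and Lu~\cite{GKL}. Other linear-time algorithms are due to Bernholt, Eisenbrand, and Hofmeister~\cite{BEH}, to Curtis and Mu~\cite{CM}, and to Alam and Mukhopadhyay~\cite{AM11,AM16}. Each stores a convex hull, or an equivalent decomposition, that can be as large as the current window of the input. The smallest workspace bound we know of is $O(\wmax-\wmin+1)$ words in the uniform case~\cite{AM16}, which is $\Theta(n)$ in the worst case. The general compressed-stack technique of Barba et al.~\cite{Barba} preserves linear time only with $n^{\Omega(1)}$ words.

The $k$ feasible segments of largest \emph{sum} can be found in $O(n+k)$ time~\cite{BJ,LC}, but the bounds for density are weaker. For the uniform case, with $\Delta=\wmax-\wmin+2$, Alam and Mukhopadhyay~\cite{AM11,AM16} find the $k$ densest feasible segments in time\footnote{The introduction of~\cite{AM11} also mentions $O(n+k)$ time for this problem. The bound in its abstract and in its Theorems~5 and~6 is $O(n\min\{k,\Delta\})$.}
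$O(\min\{nk,\ n\log\Delta+k\log^2\Delta,\ n\Delta\})$.
Lin and Lee~\cite{LL} select the feasible segment of a given rank in $O(n\log n)$ expected time.

We prove the following for arbitrary widths $w_i$.
\begin{itemize}
\item The maximum-density segment problem can be solved deterministically in $O(n)$ time with $O(\log^2 n)$ words (Theorem~\ref{thm:general}). In the uniform case the workspace is $O(\log^2\Delta)$.
\item If $\wmax$ is ineffective, then it can be solved deterministically in $O(n)$ time with $O(1)$ words (Theorem~\ref{thm:ineffective}).
\item The $k$ densest feasible segments can be found in $O(n+k)$ expected time with $O(k)$ words (Theorem~\ref{thm:topk}). Taking $k=1$ gives linear expected time and $O(1)$ words for all $\wmin$ and $\wmax$.
\end{itemize}
The first algorithm is online in the sense of~\cite{AM11}: it consumes the input in batches of width at most $\wmax-\wmin$ and knows the optimum so far after each batch. (Chung and Lu's algorithm, as written, may read ahead by the same width.) We do not claim an answer after every single pair. We also leave open whether the third result can be made deterministic, even for $k=1$.

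Let $x_t=w_1+\cdots+w_t$ and $y_t=a_1+\cdots+a_t$ for $0\le t\le n$. We identify the index $t$ with the point $(x_t,y_t)$. For $i<j$, the \emph{pair} $(i,j)$ stands for $S(i+1,j)$, whose density is the slope $\sigma(i,j)$ of the line through $i$ and $j$. With $f_\lambda(t)=y_t-\lambda x_t$, we have
\begin{equation}\label{eq:f}
\sigma(i,j)>\lambda\iff f_\lambda(i)<f_\lambda(j),\qquad
\sigma(i,j)\ge\lambda\iff f_\lambda(i)\le f_\lambda(j).
\end{equation}
Thus a guess $\lambda$ is easy to test. The difficulty is that the order of the points under $f_\lambda$ changes as $\lambda$ grows, and earlier algorithms store hulls to follow these changes. Our main algorithm stores only $O(\log n)$ points of each hull, and rereads only a $1/\log n$ fraction of a large block to find an exact tangent to it.

Several ingredients are borrowed. The batching in Lemma~\ref{lem:split} follows~\cite{GKL,AM11}. Lemma~\ref{lem:tangent} is a special case of the tandem walk of Pilz (described in~\cite{Barba}) and of Abrahamsen and Walczak~\cite{AW}; we prove it in order to cover collinear points. Storing part of a hull and recomputing the rest is the idea behind the compressed stack~\cite{Barba}. The iteration in Lemma~\ref{lem:fast} is modeled on Clarkson's linear programming algorithm~\cite{Clarkson}. Section~\ref{sec:topk} uses sampling in the manner of Floyd and Rivest~\cite{FR}, and the randomized technique of Chan~\cite{Chan99}. That technique has been applied before to enumerating distances~\cite{Chan01} and to read-only linear programming~\cite{CC}.

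Section~\ref{sec:main} reduces the problem to one-sided instances and shows how to find tangents. Section~\ref{sec:ineffective} treats an ineffective upper bound, and Section~\ref{sec:general} treats the general case. Section~\ref{sec:topk} finds the $k$ densest segments.

\section{The main reduction}\label{sec:main}

We write $[u,v]$ for the \emph{interval} $\{u,u+1,\ldots,v\}$. Every index in memory is kept as a \emph{cursor} $(t,x_t,y_t)$. A cursor moves to $t\pm1$ in $O(1)$ time by adding or subtracting one input pair. An interval is given by cursors at its ends. Let $\delta=\wmax-\wmin$, and let $N$ be the largest number of points whose abscissas fit in a range of length $\delta$. Then $N\le n+1$, and $N\le\delta+1$ in the uniform case.

A \emph{triangle} is a list $T$ of indices, each entry colored red or blue, in which the indices of either color form an interval and appear in monotone order. The \emph{pairs of $T$} are the $(i,j)$ such that red $i$ is listed before blue $j$. We require $i<j$ for each of them. A triangle is \emph{rising} if both colors appear in increasing order. Our triangles are merges of two intervals and are never stored. A position in one is a counter with two cursors, and it advances in $O(1)$ time.

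\begin{lemma}\label{lem:split}
For any intervals $I$ and $J$, the feasible pairs in $I\times J$ can be partitioned into the pairs of triangles of total length $O(|I|+|J|)$, each of length at most $2N$. The triangles can be generated one at a time in $O(|I|+|J|)$ total time with $O(1)$ words.
\end{lemma}
\begin{proof}
Cut $J$ into \emph{batches} from left to right. The batch that starts at $j_0$ contains all $j\in J$ with $x_{j_0}\le x_j\le x_{j_0}+\delta$. For this batch let $c=x_{j_0}-\wmin$ and
\[
I^-=\{i\in I\mid c-\delta\le x_i\le c\},\qquad I^+=\{i\in I\mid c<x_i\le c+\delta\}.
\]
Each $j$ in the batch has $c+\wmin\le x_j\le c+\wmax$. So every feasible $(i,j)$ has $i\in I^-\cup I^+$. Color the batch blue, give $j$ the key $x_j$, and color $I^-$ and $I^+$ red.

For $i\in I^-$, the pair $(i,j)$ is feasible if and only if $x_i+\wmax\ge x_j$. Give $i$ the key $x_i+\wmax$, and merge $I^-$ with the batch by decreasing key. For $i\in I^+$, the pair is feasible if and only if $x_i+\wmin\le x_j$. Give $i$ the key $x_i+\wmin$, and merge $I^+$ with the batch by increasing key. In both merges, red entries come first on ties. The pairs of these two triangles are exactly the feasible pairs that end in the batch.

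From one batch to the next, $c$ grows by more than $\delta$. Hence the sets $I^-$ are disjoint, and so are the sets $I^+$. The cursors that delimit them only move to the right.
\end{proof}

Let $A$ and $B$ be nonempty lists of points sorted by abscissa, with $A$ entirely to the left of $B$. We consider three requirements on a line:
\begin{itemize}
\item a \emph{cross tangent} has $A$ on or above it and $B$ on or below it;
\item a \emph{lower bridge} has both lists on or above it;
\item an \emph{upper bridge} has both lists on or below it.
\end{itemize}
Fix one requirement. A point \emph{violates} a line if it is strictly on the wrong side. A \emph{tangent} is a line that no point violates and that passes through a point of $A$ and a point of $B$, its \emph{contacts}. A tangent always exists: a steepest pair of $A\times B$ spans a cross tangent, and the hull edges of $A\cup B$ that pass from $A$ to $B$ span bridges. The next lemma implies that the tangent is unique. In particular, the contacts of a cross tangent form a steepest pair.

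\begin{lemma}\label{lem:basis}
Let $\ell^*$ be a tangent with contacts $a^*\in A$ and $b^*\in B$. Let $\ell$ be a line through some $a\in A$ and $b\in B$. If neither $a^*$ nor $b^*$ violates $\ell$, then $\ell=\ell^*$.
\end{lemma}
\begin{proof}
Consider the affine function $D=\ell^*-\ell$, evaluated at abscissas. For a cross tangent, $D(a^*)\ge0\ge D(b^*)$ and $D(a)\le0\le D(b)$. Thus $D$ is both nonincreasing and nondecreasing, and it is zero. For a lower bridge, $D$ is nonnegative at $a^*$ and $b^*$ and nonpositive at $a$ and $b$. So it vanishes at every abscissa between $A$ and $B$, and again it is zero. Upper bridges are symmetric.
\end{proof}

\begin{lemma}\label{lem:tangent}
If $A$ and $B$ can be walked from either end in $O(1)$ time per step, then contacts of the tangent can be found in $O(|A|+|B|)$ time with $O(1)$ words.
\end{lemma}
\begin{proof}
For a cross tangent, order $A$ from left to right and $B$ from right to left. For a bridge, use the opposite orders. Let $a$ and $b$ start as the first points. In each round, walk forward from $a$ and from $b$ in alternate steps, skipping the turns of a walk that has reached its end. The first point found to violate the line $\ell$ through $a$ and $b$ replaces $a$ or $b$, according to its list, and a new round begins. If both walks end without a violation, return $(a,b)$.

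A round that advances $a$ or $b$ by $s$ places takes $O(s)$ time, and the last round takes $O(|A|+|B|)$ time. This proves the time bound.

Let $\ell^*$ be the tangent, with contacts $a^*$ and $b^*$. We claim that $a$ never passes $a^*$ and $b$ never passes $b^*$. By symmetry, suppose that $a$ jumps past $a^*$ to $a'$, for a cross tangent or a lower bridge. Then $a^*$ does not violate $\ell$, so $D=\ell^*-\ell$ has $D(a^*)\ge0$. For a cross tangent, $D(b)\ge0$ and $a'$ lies between $a^*$ and $b$. For a lower bridge, $D(b)\le0$ and $a^*$ lies between $a'$ and $b$. In both cases $D(a')\ge0$. Since $a'$ is strictly below $\ell$, it is strictly below $\ell^*$, a contradiction.

By the claim, neither $a^*$ nor $b^*$ violates the line of the last round. Lemma~\ref{lem:basis} shows that this line is $\ell^*$.
\end{proof}

If $T_1$ and $T_2$ are consecutive pieces of a triangle, then every red index of $T_1$ forms a pair with every blue index of $T_2$, and so lies to its left. The steepest of these pairs is therefore given by a cross tangent.

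\section{Handling an ineffective upper bound}\label{sec:ineffective}

Let $T[1..m]$ be a rising triangle that has at least one pair. The algorithm in Figure~\ref{fig:rising} repeatedly doubles a window $T[s..t]$. It compares the red entries of the window with the blue entries of the extension, and it never searches for pairs inside the extension. If such a pair could be steeper, then the whole window has become useless and is dropped. Throughout, $\lambda$ is the slope of the best pair found so far.

\begin{figure}[ht]
\hrule
\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
\>{\bf algorithm} {\sc rising}$(T)$\\
1\>let $s$ and $t$ be the position of the first red entry;\\
2\>let the best pair be this entry and the first blue entry after it;\\
3\>{\bf while} $t<m$ {\bf do} \{\\
4\>\>let $t'=\min(m,\,t+(t-s+1))$;\\
5\>\>find the steepest pair, if any, with red in $T[s..t]$ and blue in $T[t+1..t']$,\\
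\>\>\>and make it the best pair if its slope exceeds $\lambda$;\\
6\>\>let $\mu$ be the minimum of $f_\lambda$ over the red entries of $T[s..t]$;\\
7\>\>{\bf if} some red entry $i$ of $T[t+1..t']$ has $f_\lambda(i)<\mu$\\
8\>\>\>{\bf then} let $s$ and $t$ be the position of the first such entry;\\
9\>\>\>{\bf else} let $t=t'$;\\
10\>\}
\end{tabbing}
\hrule
\caption{The constant-workspace algorithm for a rising triangle.}\label{fig:rising}
\end{figure}

\begin{lemma}\label{lem:rising}
Algorithm {\sc rising} finds a steepest pair of $T$ in $O(m)$ time with $O(1)$ words.
\end{lemma}
\begin{proof}
The entry $T[s]$ is always red. We show that two conditions hold whenever Step~3 is reached.
\begin{enumerate}
\item[(a)] Every pair whose blue entry is in $T[1..t]$ has slope at most $\lambda$.
\item[(b)] Every red entry $i$ before position $s$ has $f_\lambda(i)\ge f_\lambda(T[s])$.
\end{enumerate}
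Both are vacuous at the start. Since $T$ is rising, (b) says that $\sigma(i,T[s])\le\lambda$. So both conditions survive an increase of $\lambda$ in Step~5.

By (b), $\mu$ is the minimum of $f_\lambda$ over all red entries of $T[1..t]$. By Step~5 and~\eqref{eq:f}, every blue entry $j$ of $T[t+1..t']$ has $f_\lambda(j)\le\mu$. Let $t''$ be the new value of $t$. Every red entry $i$ before position $t''$ has $f_\lambda(i)\ge\mu$. Hence~\eqref{eq:f} gives (a) for $t''$. If Step~8 is executed, then the new $T[s]$ has value below $\mu$, which gives (b). At termination, (a) proves correctness.

By Lemma~\ref{lem:tangent}, an iteration takes $O(t-s+1)$ time and $O(1)$ words. Unless it is the last one, it either doubles $t-s+1$ or increases $s$ by at least $t-s+1$. So a maximal run of iterations that start with the same $s$ costs time proportional to the window length in its last iteration. These lengths sum to at most $2m$.
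\end{proof}

\begin{theorem}\label{thm:ineffective}
If $\wmax\ge x_n$, or if $\wmax\ge2\wmin+\max_i w_i$, then the maximum-density segment problem can be solved deterministically in $O(n)$ time with $O(1)$ words.
\end{theorem}
\begin{proof}
Merge a red copy of $[0,n]$ with keys $x_i+\wmin$ and a blue copy with keys $x_j$, in increasing order and with red first on ties. This is a rising triangle whose pairs are those of width at least $\wmin$. If it has no pair, no segment is feasible. Otherwise, Lemma~\ref{lem:rising} gives a steepest pair $(i,j)$. If $x_j-x_i\le\wmax$, we are done.

Otherwise the second hypothesis holds, and we split the segment as Huang~\cite{Huang} does. Let $u$ be the least index with $x_u-x_i\ge\wmin$. Then $(i,u)$ is feasible and $x_j-x_u>\wmin$. The slope $\sigma(i,j)$ is a weighted average of $\sigma(i,u)$ and $\sigma(u,j)$, and neither exceeds it. Thus $(i,u)$ is optimal.
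\end{proof}

\section{Handling an effective upper bound}\label{sec:general}

An effective upper bound produces triangles listed in decreasing order. There, condition (b) can fail when $\lambda$ grows, so old red entries cannot be dropped. Halving the triangle recursively and applying Lemma~\ref{lem:tangent} at each split would take $\Theta(m\log m)$ time. We remove the logarithm by passing a small summary of each hull up the recursion.

\subsection{Sketches of convex hulls}

For a nonempty interval $X$, let $L_X$ be the convex function whose graph is the lower convex hull of the points of $X$. Let $V$ be a sorted sublist of $X$ that contains both ends of $X$. A \emph{gap} of $V$ is an interval $[u,v]$ between consecutive members. Given an integer $g\ge1$, the gap is \emph{short} if $v-u\le g$, and \emph{long} otherwise. We call $V$ a \emph{lower $g$-sketch} of $X$ if
\begin{itemize}
\item every point of $V$ is on the graph of $L_X$, and
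\item $L_X$ is affine between the ends of every long gap.
\end{itemize}
\emph{Upper $g$-sketches} are defined in the same way from the upper hull, and each statement below has a symmetric version for them. A $g$-sketch is also a $g'$-sketch for every $g'\ge g$.

\begin{lemma}\label{lem:thin}
A lower $g$-sketch $V$ of $X$ can be thinned in $O(|V|)$ time to a lower $g$-sketch with at most $2|X|/g+2$ points.
\end{lemma}
\begin{proof}
Visit the inner members $v$ of $V$ from left to right. Delete $v$ if its current neighbors differ by at most $g$. A deletion creates only a short gap, so the list remains a sketch. In the final list, any two adjacent gaps have total length more than $g$.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $V$ be a lower $g$-sketch of $X$, and let $\ell$ be a line with no point of $V$ strictly below it. Let $v\in V$ have the least height above $\ell$. Then every point of $X$ strictly below $\ell$ lies in a short gap that has $v$ as an end.
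\end{lemma}
\begin{proof}
It suffices to prove this after raising $\ell$ until it passes through $v$. The function $L_X-\ell$ is then convex, zero at $v$, and nonnegative on $V$. By convexity, it is nonnegative beyond each neighbor of $v$ in $V$. It is also nonnegative over every long gap, where it is affine. Since all points of $X$ are on or above $L_X$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:fast}
Let $A$ and $B$ be intervals with $\max A<\min B$, and fix a type of tangent. Suppose that each interval comes with a $g$-sketch of at most $s$ points: a lower sketch if it is required to lie above the line, and an upper sketch otherwise. Then contacts of the tangent of $A$ and $B$ can be found in $O(g+s)$ time with $O(1)$ further words.
\end{lemma}
\begin{proof}
Let the lists $A'$ and $B'$ start as the two sketches. Perform the following round twice. Compute the tangent $\ell$ of $A'$ and $B'$ by Lemma~\ref{lem:tangent}. No sketch point violates $\ell$, so Lemma~\ref{lem:gaps} confines the violators in $A$ to at most two short gaps of its sketch. Add all points of these gaps to $A'$, and do the same for $B'$. After the two rounds, return contacts of the tangent of $A'$ and $B'$.

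Let $\ell^*$ be the tangent of $A$ and $B$, with contacts $a^*$ and $b^*$. If $\ell=\ell^*$ in some round, then $\ell^*$ remains the tangent of the enlarged lists. If $\ell\ne\ell^*$, then $a^*$ or $b^*$ violates $\ell$ by Lemma~\ref{lem:basis}. That point was absent from the lists, and the round adds it. So if $\ell\ne\ell^*$ in both rounds, then both $a^*$ and $b^*$ are present at the end. In every case the final tangent is $\ell^*$.

Each list has at most $s+4g$ points. It is represented by its sketch and the names of at most four opened gaps. An opened gap is walked by moving a copy of the cursor stored at one of its ends.
\end{proof}

\begin{lemma}\label{lem:join}
Let $A$ and $B$ be intervals with $\max A+1=\min B$. From lower $g$-sketches of $A$ and $B$ with at most $s$ points each, a lower $g$-sketch of $A\cup B$ with at most $2s+2$ points can be computed in $O(g+s)$ time with $O(s)$ words.
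\end{lemma}
\begin{proof}
Find contacts $a$ and $b$ of the lower bridge by Lemma~\ref{lem:fast}. The function $L_{A\cup B}$ agrees with $L_A$ up to $a$, with the bridge from $a$ to $b$, and with $L_B$ from $b$ on. List the sketch points of $A$ before $a$, then $a$ and $b$, and then the sketch points of $B$ after $b$. All of them lie on $L_{A\cup B}$, which is affine over $[a,b]$. Any other long gap of the new list is contained in a long gap of an old sketch, so $L_{A\cup B}$ is affine there too.
\end{proof}

\subsection{The algorithm for the general case}

Let $T$ be any triangle of length $m\ge2$. Put $H=\lceil\log_2m\rceil$ and
\[
g_h=\max\bigl(2^{\lceil h/2\rceil},\ \lceil 2^h/H\rceil\bigr)\qquad(0\le h\le H).
\]
The first term keeps the sketches of the many small blocks short. The second term keeps every sketch within $O(H)$ words. Our algorithm for $T$ is the call {\sc solve}$(H)$ of Figure~\ref{fig:solve}.

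\begin{figure}[ht]
\hrule
\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
\>{\bf function} {\sc solve}$(h)$\\
1\>{\bf if} all of $T$ has been read {\bf then return} $(\emptyset,\emptyset)$;\\
2\>{\bf if} $h=0$ {\bf then} read the next entry $t$, and {\bf return} $(\{t\},\emptyset)$ if it is red and $(\emptyset,\{t\})$ if it is blue;\\
3\>let $(R_1,B_1)=\mbox{\sc solve}(h-1)$;\\
4\>let $(R_2,B_2)=\mbox{\sc solve}(h-1)$;\\
5\>{\bf if} $R_1$ and $B_2$ are nonempty {\bf then} find the cross tangent of the intervals that they sketch\\
\>\>(Lemma~\ref{lem:fast}), and record its contacts if they form the steepest pair so far;\\
6\>join $R_1$ and $R_2$ into $R$, and join $B_1$ and $B_2$ into $B$ (Lemma~\ref{lem:join});\\
7\>thin $R$ and $B$ as $g_h$-sketches (Lemma~\ref{lem:thin}), and {\bf return} $(R,B)$;
\end{tabbing}
\hrule
\caption{The algorithm for an arbitrary triangle. Joining with an empty sketch changes nothing.}\label{fig:solve}
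\end{figure}

\begin{lemma}\label{lem:solve}
The call {\sc solve}$(H)$ finds a steepest pair of $T$, if $T$ has a pair, in $O(m)$ time with $O(H^2)$ words.
\end{lemma}
\begin{proof}
A call {\sc solve}$(h)$ reads the next $2^h$ entries of $T$, or all that remain. We claim that it returns a lower $g_h$-sketch of the red indices read and an upper $g_h$-sketch of the blue ones. This follows by induction from Lemmas~\ref{lem:thin} and~\ref{lem:join}, because $g_{h-1}\le g_h$ and the indices of one color in two consecutive pieces of $T$ form adjacent intervals. Every pair of $T$ has its red entry in the first half and its blue entry in the second half of exactly one call. Step~5 of that call finds a pair that is at least as steep. This proves correctness.

By Lemma~\ref{lem:thin}, the sketches returned at height $h$ have at most
\[
2\cdot2^h/g_h+2\le2\min(2^{h/2},H)+2
\]
points. So Steps~5--7 at height $h$ take $O(2^{h/2}+2^h/H)$ time. There are at most $2^{H-h}$ calls at that height, and the total time is of order
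\[
\sum_{h=0}^{H}2^{H-h}\Bigl(2^{h/2}+\frac{2^h}{H}\Bigr)
=2^H\sum_{h=0}^{H}\Bigl(2^{-h/2}+\frac1H\Bigr)=O(m).
\]
At most $H+1$ calls are active at once, and each holds $O(1)$ sketches of $O(H)$ words.
\end{proof}

\begin{theorem}\label{thm:general}
For arbitrary $\wmin$ and $\wmax$, the maximum-density segment problem can be solved deterministically in $O(n)$ time with $O(\log^2(N+1))=O(\log^2n)$ words. The algorithm proceeds from left to right in batches of width at most $\wmax-\wmin$. On finishing a batch that ends at index $j$, it holds an optimal solution for $S(1,j)$ and has read nothing beyond index $j+1$.
\end{theorem}
\begin{proof}
Generate the triangles of Lemma~\ref{lem:split} for $I=J=[0,n]$. Apply Lemma~\ref{lem:solve} to each one of length at least two, reusing the workspace and keeping the steepest pair found. The lengths sum to $O(n)$, and each is at most $2N$, which gives the bounds. The two triangles of a batch contain all feasible pairs that end in it. Their entries have abscissas at most $x_{j_0}+\delta$, where $j_0$ starts the batch, so delimiting them requires no index beyond $j+1$.
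\end{proof}

\section{Exploiting randomness for the $k$ densest segments}\label{sec:topk}

Let $\lambda_0=\min_i(a_i/w_i)-1$, which is smaller than every slope. For point sets $A$ and $B$, let $\lambda_k(A,B)$ be the $k$-th largest slope among the feasible pairs in $A\times B$, counted with multiplicity. If there are fewer than $k$ such pairs, let it be $\lambda_0$. For $\lambda\ge\lambda_0$, we have $\lambda_k(A,B)>\lambda$ exactly when at least $k$ feasible pairs have slope above $\lambda$. We use the fact that the element of a given rank in an array can be found in linear time and space~\cite{BFPRT}.

\subsection{Listing pairs and solving small instances}

The proof of Lemma~\ref{lem:split} applies unchanged when $I$ and $J$ are sorted arrays of points, with subarrays in place of intervals.

\begin{lemma}\label{lem:list}
Let $I$ and $J$ be intervals or sorted arrays of points, let $\lambda$ be a number, and let $K\ge1$. In $O(|I|+|J|+K)$ time and with $O(K)$ words, one can list $K$ feasible pairs of $I\times J$ with slope above $\lambda$, or all of them if there are fewer. The same holds for slope at least $\lambda$.
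\end{lemma}
\begin{proof}
We treat the strict version; the other is identical. Scan the triangles of Lemma~\ref{lem:split} one by one, and stop once $K$ pairs have been listed. For each triangle, keep a \emph{pool} of red entries, initially empty. Each red entry joins the pool when it is read. When the pool reaches size $2K$, retain only $K$ members with the smallest values of $f_\lambda$. When a blue entry $j$ is read, list $(i,j)$ for each pool member $i$ with $f_\lambda(i)<f_\lambda(j)$.

By~\eqref{eq:f}, every listed pair qualifies. For each discarded entry, the pool always has $K$ members whose values are no larger. So if a discarded entry would qualify with $j$, then the procedure reaches $K$ pairs anyway.

Store the pool as a Cartesian tree, that is, a binary tree that is heap-ordered by $f_\lambda$ and whose symmetric order is the order of insertion. An insertion takes $O(1)$ amortized time~\cite{GBT}. The members below a given value form a subtree containing the root, so a depth-first search lists them in $O(1)$ time each, plus $O(1)$. Shrinking the pool and rebuilding the tree take $O(K)$ time, which we charge to the last $K$ insertions.
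\end{proof}

\begin{lemma}\label{lem:sample}
Let $A$ and $B$ be sorted arrays of points, and let $M=|A|+|B|+k$. Then $\lambda_k(A,B)$ can be computed in $O(M)$ expected time with $O(M)$ words.
\end{lemma}
\begin{proof}
If $M<32$, use brute force. Otherwise assume $|B|\ge|A|$; in the opposite case, sample from $A$ instead. Repeat the following trial until it succeeds.
\begin{enumerate}
\item Divide $B$ into groups of eight consecutive slots, padding the last group with empty slots. Choose one slot from each group, uniformly and independently. Let $B'$ consist of the chosen points.
\item Recursively compute $\mu=\lambda_{k'}(A,B')$, where $k'=\lceil k/2\rceil$.
\item List up to $K=512M$ feasible pairs of $A\times B$ with slope above $\mu$. If $K$ are found, the trial fails. Otherwise, if at least $k$ are found, return the $k$-th largest of their slopes.
\item If $\mu=\lambda_0$, or if $k$ feasible pairs of $A\times B$ have slope at least $\mu$, return $\mu$. Otherwise the trial fails.
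\end{enumerate}
A value returned in Step~3 is correct because the list is complete. Step~4 is reached only if $\lambda_k(A,B)\le\mu$, and its test ensures the reverse inequality.

Suppose that the trial fails in Step~4. Then $\mu>\lambda_k(A,B)$, and $A\times B'$ contains at least $k/2$ feasible pairs with slope at least $\mu$. Fewer than $k$ feasible pairs of $A\times B$ have slope above $\lambda_k(A,B)$, and each is in $A\times B'$ with probability $1/8$. By Markov's inequality, this failure has probability at most $1/4$.

Failure in Step~3 is possible only if $A\times B$ has at least $K$ feasible pairs. Fix $K$ steepest ones, and let $Z$ count those in $A\times B'$. If the trial fails in Step~3, all these pairs have slope above $\mu$, so $Z<k'\le K/16$. Now $Z$ has mean $K/8$. It is a sum of independent terms, one per group, each between $0$ and $M$. Its variance is therefore at most $MK/8$. By Chebyshev's inequality, this failure has probability at most
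\[
\frac{MK/8}{(K/16)^2}=\frac{32M}{K}=\frac1{16}.
\]

The expected number of trials is thus at most $16/11$. The recursive instance has
\[
|A|+|B'|+k'\le\tfrac{9}{16}(|A|+|B|)+\tfrac k2+\tfrac32\le\tfrac58M.
\]
By Lemma~\ref{lem:list}, the rest of a trial takes $O(M)$ time and words. So the expected time satisfies $\tau(M)\le\frac{16}{11}\tau(\frac58M)+O(M)$. Since $\frac{16}{11}\cdot\frac58<1$, we get $\tau(M)=O(M)$. The workspace also sums geometrically over the recursion.
\end{proof}

\subsection{The algorithm for arbitrary $k$}

Lemma~\ref{lem:sample} has the desired running time, but it uses $O(k)$ words only on instances of size $O(k)$. We reduce to such instances. A \emph{block of level $h$} is a set $[r4^h,(r+1)4^h-1]\cap[0,n]$ for an integer $r\ge0$. For $h\ge1$, it is the union of four blocks of level $h-1$, its \emph{quarters}, some of which may be empty. The procedure in Figure~\ref{fig:raise} raises a global variable $\lambda$, whose initial value is $\lambda_0$.

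\begin{figure}[ht]
\hrule
\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
\>{\bf subroutine} {\sc raise}$(h,I,J)$\\
1\>{\bf if} fewer than $k$ feasible pairs of $I\times J$ have slope above $\lambda$ {\bf then return};\\
2\>{\bf if} $4^h\le4k$ {\bf then} copy $I$ and $J$, let $\lambda=\lambda_k(I,J)$ by Lemma~\ref{lem:sample}, and {\bf return};\\
3\>{\bf for} the $16$ choices of quarters $I'$ of $I$ and $J'$ of $J$, in uniformly random order, {\bf do}\\
4\>\>{\bf call} {\sc raise}$(h-1,I',J')$;\\
5\>list the feasible pairs of $I\times J$ with slope above $\lambda$;\\
6\>{\bf if} there are at least $k$ of them {\bf then} let $\lambda$ be the $k$-th largest of their slopes;
\end{tabbing}
\hrule
\caption{Raising the threshold on two blocks $I$ and $J$ of level $h$.}\label{fig:raise}
\end{figure}

\begin{theorem}\label{thm:topk}
For arbitrary $\wmin$, $\wmax$, and $k\ge1$, one can output $k$ densest feasible segments, or all feasible segments if there are fewer, in $O(n+k)$ expected time. The output is in no particular order and is always correct, and the workspace is always $O(k)$ words. In particular, the maximum-density segment problem can be solved in $O(n)$ expected time with $O(1)$ words.
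\end{theorem}
\begin{proof}
Let $H$ be the least integer with $4^H>n$, and call {\sc raise}$(H,[0,n],[0,n])$. We show by induction on $h$ that each call replaces $\lambda$ by $\max(\lambda,\lambda_k(I,J))$. This is clear if it returns in Step~1 or~2. Otherwise, $\lambda\le\lambda_k(I,J)$ still holds after Step~4, since each subproblem has a subset of the pairs of $I\times J$. Moreover, each of the $16$ subproblems now has fewer than $k$ feasible pairs with slope above $\lambda$. So Step~5 lists fewer than $16k$ pairs, and $\lambda=\lambda_k(I,J)$ after Step~6.

Hence the top call ends with $\lambda=\lambda_k([0,n],[0,n])$. By Lemma~\ref{lem:list}, we output all feasible pairs with slope above $\lambda$, of which there are fewer than $k$. If $\lambda=\lambda_0$, we are done. Otherwise we list $k$ feasible pairs with slope at least $\lambda$. They include enough pairs with slope exactly $\lambda$ to complete the output.

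For the running time, let $\tau(h)$ be the largest expected time that a call at level $h$ spends after Step~1. If $4^h\le4k$, then $\tau(h)=O(k)$ by Lemma~\ref{lem:sample}. This settles the case $4^H\le4k$. If $4^h>4k$, then Steps~5 and~6 and the $16$ executions of Step~1 in the subproblems take $O(4^h)$ time by Lemma~\ref{lem:list}. The $r$-th subproblem gets past Step~1 only if its value $\lambda_k(I',J')$ is strictly larger than those of the $r-1$ subproblems before it. This has probability at most $1/r$, and the random choices inside the subproblem are fresh. Therefore
\[
\tau(h)\le O(4^h)+\Bigl(\sum_{r=1}^{16}\frac1r\Bigr)\tau(h-1)\le O(4^h)+3.4\,\tau(h-1).
\]
The recursion stops at a level with $4^h>k$, where $\tau(h)=O(4^h)$. Since $3.4<4$, we obtain $\tau(H)=O(4^H)=O(n)$. The remaining work takes $O(n+k)$ time.

As for the workspace, Steps~1, 2, 5, and~6 use $O(k)$ words, and none of these must survive a recursive call. A suspended call needs only its order of the $16$ subproblems and its place in that order. This is $O(1)$ bits per level, so the whole recursion stack has $O(\log n)$ bits and fits in $O(1)$ words. The blocks of a suspended call need not be stored, because the number $r$ of a block is obtained from that of any of its quarters by integer division by four. Walking the cursors between a block of level $h$ and its quarters takes $O(4^h)$ time, which is within the bound above.
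\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M.~Abrahamsen and B.~Walczak. Common tangents of two disjoint polygons in linear time and constant workspace. \emph{ACM Transactions on Algorithms}, 15(1):12:1--12:21, 2018.

\bibitem{AM11} M.~S. Alam and A.~Mukhopadhyay. Algorithms for the problems of length-constrained heaviest segments. arXiv:1108.4972, 2011.

\bibitem{AM16} M.~S. Alam and A.~Mukhopadhyay. Algorithms for problems on maximum density segment. In \emph{Proceedings of CALDAM}, 2016.

\bibitem{Barba} L.~Barba, M.~Korman, S.~Langerman, K.~Sadakane, and R.~I. Silveira. Space-time trade-offs for stack-based algorithms. \emph{Algorithmica}, 72(4):1097--1129, 2015.

\bibitem{BEH} T.~Bernholt, F.~Eisenbrand, and T.~Hofmeister. Constrained Minkowski sums: a geometric framework for solving interval problems in computational biology efficiently. \emph{Discrete \& Computational Geometry}, 42(1):22--36, 2009.

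\bibitem{BFPRT} M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan. Time bounds for selection. \emph{Journal of Computer and System Sciences}, 7(4):448--461, 1973.

\bibitem{BJ} G.~S. Brodal and A.~G. J{\o}rgensen. A linear time algorithm for the $k$ maximal sums problem. In \emph{Proceedings of MFCS}, 2007.

\bibitem{Chan99} T.~M. Chan. Geometric applications of a randomized optimization technique. \emph{Discrete \& Computational Geometry}, 22(4):547--567, 1999.

\bibitem{Chan01} T.~M. Chan. On enumerating and selecting distances. \emph{International Journal of Computational Geometry and Applications}, 11(3):291--304, 2001.

\bibitem{CC} T.~M. Chan and E.~Y. Chen. Multi-pass geometric algorithms. \emph{Discrete \& Computational Geometry}, 37(1):79--102, 2007.

\bibitem{CL} K.-M. Chung and H.-I. Lu. An optimal algorithm for the maximum-density segment problem. \emph{SIAM Journal on Computing}, 34(2):373--387, 2004. arXiv:cs/0311020.

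\bibitem{Clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 42(2):488--499, 1995.

\bibitem{CM} S.~Curtis and S.-C. Mu. Calculating a linear-time solution to the densest-segment problem. \emph{Journal of Functional Programming}, 25, 2015.

\bibitem{FR} R.~W. Floyd and R.~L. Rivest. Expected time bounds for selection. \emph{Communications of the ACM}, 18(3):165--172, 1975.

\bibitem{GBT} H.~N. Gabow, J.~L. Bentley, and R.~E. Tarjan. Scaling and related techniques for geometry problems. In \emph{Proceedings of STOC}, pages 135--143, 1984.

\bibitem{GKL} M.~H. Goldwasser, M.-Y. Kao, and H.-I. Lu. Linear-time algorithms for computing maximum-density sequence segments with bioinformatics applications. \emph{Journal of Computer and System Sciences}, 70(2):128--144, 2005.

\bibitem{Huang} X.~Huang. An algorithm for identifying regions of a DNA sequence that satisfy a content requirement. \emph{Computer Applications in the Biosciences}, 10(3):219--225, 1994.

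\bibitem{Kim} S.~K. Kim. Linear-time algorithm for finding a maximum-density segment of a sequence. \emph{Information Processing Letters}, 86(6):339--342, 2003.

\bibitem{LL} T.-C. Lin and D.~T. Lee. Optimal randomized algorithm for the density selection problem. In \emph{Proceedings of ISAAC}, 2009.

\bibitem{LJC} Y.-L. Lin, T.~Jiang, and K.-M. Chao. Efficient algorithms for locating the length-constrained heaviest segments with applications to biomolecular sequence analysis. \emph{Journal of Computer and System Sciences}, 65(3):570--586, 2002.

\bibitem{LC} H.-F. Liu and K.-M. Chao. Algorithms for finding the weight-constrained $k$ longest paths in a tree and the length-constrained $k$ maximum-sum segments of a sequence. \emph{Theoretical Computer Science}, 407:349--358, 2008.

\end{thebibliography}

\end{document}
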